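# The Age of Information: The Feasible Region of a Multiple Source Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent Poisson sources send status updates over fixed routes through a network of interfering links with memoryless service. We ask which average ages are feasible when every causal sampling, queueing and scheduling policy is allowed. A source of rate $\lambda$ needs throughput at least $1/(\Delta+\sqrt{\Delta^2-\lambda^{-2}})$ to hold its age at $\Delta$, so these rates must lie in the throughput region. We prove that this condition is also sufficient, up to a factor $1+\epsilon$ and an additive multiple of the unloaded route latency. This holds in every network with node-exclusive interference and in every network whose links split into a bounded number of activation sets. The multiple does not depend on the number of sources or the size of the network. The characterization fails once a link may occupy three resources instead of two. For slotted $h$-hop networks with arbitrary interference, we show that the threshold for approximating the minimum age in polynomial time is exactly $2h$, unless P = NP.

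## I. Introduction

Factories, vehicle fleets and power grids are monitored by large populations of sensors whose updates cross a shared network. A monitor whose freshest update at time $t$ has timestamp $u(t)$ sees the age $t-u(t)$. The time average of this process is the *age of information* (AoI). Because sources compete for links and links compete for airtime, the basic design object is the region of age vectors that the network can support.

Yates and Kaul [1] studied this region for one memoryless server under three fixed queue disciplines. They remarked that optimal updating was poorly understood even there. The general question is to find the region over *all* policies, in a *network*. For throughput, the answer is a polytope. Age appears much harder, since it depends on the spacing of deliveries, on which arrivals are discarded, and on how successive hops are aligned.

We show that, for broad classes of networks, the age question reduces to the throughput question. Each age requirement translates into an explicit rate, and to first order the requirements can be met exactly when the network can carry these rates. We also show where this reduction ends.

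### A. Prior Work and Related Applications

For a single shared channel, constant-factor guarantees are known with on-demand updates [2] and with random arrivals [3], [4]. Asymptotic optimality for on-demand sources appears in [5], [6], and an approximate throughput-age region in [7]. For one Poisson source that pays a price per transmission, Saurav and Vaze [8] proved that a threshold rule is optimal. Our single-source inequality (6) is a form of their result, with a short proof.

In networks, preemptive last-generated first-served service is optimal for one flow without interference [9]. Under general interference, stationary randomized scheduling is within a factor $2$ of optimal for single-hop flows [10]. The closest work is that of Tripathi, Talak and Modiano [11]. They evaluate randomized scheduling for multihop flows, show that it can be far from optimal, propose heuristics, and identify near-optimal multihop scheduling as an open problem. Exact scheduling of finitely many updates is NP-hard [12]. We know of no earlier bounds on the age region of multiple interfering multihop flows that match to first order.

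Our policy combines waiting between updates [13] with the store-and-forward allocation of bandwidth-sharing theory [14], which was applied to switch scheduling in [15]. Its stationary law is a product form of the type in [16]. The impossibility results borrow expander equality gadgets [17], a biased version of the Friedgut–Kalai–Naor theorem [18], Feige's partition systems [19], and padding by random variables as in [20]. For one hop, our hardness result is close to the factor $2$ hardness of regular min-sum set cover [21].

### B. Paper Overview

A network has a finite set of links and a family of *activation sets*, the sets of links that can transmit together. The family contains all singletons and is closed under taking subsets. Let $\mathcal P$ be the convex hull of its indicator vectors.

Source $i\in[N]$ generates updates as a Poisson process of rate $\lambda_i\in(0,\infty]$, and $\sigma_i=1/\lambda_i$. The value $\lambda_i=\infty$ means that fresh updates are available on demand. An update passes through stages $k=1,\dots,h_i$. Stage $k$ requires exponential work of mean $m_{ik}>0$ on link $e(i,k)$. Links may repeat, so Erlang service is included. All arrival processes and work requirements are independent. The *unloaded latency* of source $i$ is $H_i=\sum_k m_{ik}$.

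A policy assigns nonnegative time shares to waiting updates, such that the vector $x(t)$ of link totals lies in $\mathcal P$. An update with share $y$ completes its stage at rate $y/m_{ik}$. The policy may use the entire past, randomize, buffer, preempt and discard. The network starts empty with all ages zero, and

$$\Delta_i=\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau \mathrm E\,\Delta_i(t)\,dt .$$

Throughputs $f=(f_i)$ induce the link loads $z_e(f)=\sum_{(i,k):\,e(i,k)=e}f_im_{ik}$. The *throughput region* is $\mathcal C=\{f\ge0: z(f)\in\mathcal P\}$. Define

$$\phi_i(f)=\frac1{2f}+\frac{\sigma_i^2f}{2},\qquad R_i(a)=\frac1{a+\sqrt{a^2-\sigma_i^2}}. \tag{1}$$

The function $\phi_i$ decreases for $0<f\le\lambda_i$, and $R_i$ is its inverse. Our candidate for the age region is

$$\mathcal O=\big\{a\in(0,\infty)^N:\ a_i\ge\sigma_i\text{ for all }i,\ \ (R_1(a_1),\dots,R_N(a_N))\in\mathcal C\big\}. \tag{2}$$

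Section II shows that it is an outer bound.

**Theorem 1.** *In any network, a policy with finite average ages has $(\Delta_1,\dots,\Delta_N)\in\mathcal O$ and $\Delta_i\ge H_i$ for all $i$.*

A network has *rank $r$* if each link occupies at most $r$ resources, and links can be active together exactly when they share no resource. Rank 1 describes wired networks. Rank 2 describes crossbar switches and wireless networks on arbitrary graphs with node-exclusive interference. Section III proves the main result.

**Theorem 2.** *For every $a\in\mathcal O$ and $0<\epsilon\le1$, there is a policy with*

$$\Delta_i\le(1+\epsilon)a_i+KH_i\qquad\text{for all } i, \tag{3}$$

*where*

*(a) $K=24\chi/\epsilon$ under any interference model in which the links can be partitioned into $\chi$ activation sets;*

*(b) $K=192/\epsilon^2$ in every network of rank 2.*

Thus (2) is the age region to first order whenever ages are large compared with unloaded latencies. Since $H_i\le\Delta_i$, the theorems also determine the region of every rank 2 network to within an absolute constant factor in all regimes. No symmetry among the sources is assumed. In (b), node degrees are unrestricted and each source may have a link of its own.

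Section IV shows that rank 2 cannot be raised to rank 3, whatever function of $\epsilon$ replaces $K$.

**Theorem 3.** *There is a constant $c>0$ with the following property. For every large $n$ there is a network of rank 3, with $h_i=H_i=1$ and $\lambda_i=\infty$ for all $i$, such that $(n/2,\dots,n/2)\in\mathcal O$ but every policy has $\max_i\Delta_i>(1+c)n/2$.*

Section V treats arbitrary interference in the slotted model of [10], [11], with reliable links and on-demand updates.

**Theorem 4.** *Fix $h\ge1$ and $0<\epsilon<1$. For slotted networks with routes of at most $h$ hops and an explicit list of activation sets, the minimum sum of average ages can be approximated within $2h+\epsilon$ in polynomial time. Approximating it within $2h-\epsilon$ is NP-hard.*

Section VI compares the optimal ages with those of the queues in [1], and Section VII concludes.

### C. Notation

We write $[n]=\{1,\dots,n\}$, $y^+=\max(y,0)$, and $\|X\|=(\mathrm EX^2)^{1/2}$. The all-ones vector is $\mathbf 1$, and vector inequalities are componentwise.

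## II. Time-Average Age: An Outer Bound

Fix a policy with finite average ages. Let $N_i(\tau)$ count the distinct source $i$ updates delivered by time $\tau$. Each has completed every stage. The expected number of stage $k$ completions is the expected integrated share of that stage divided by $m_{ik}$. Hence we can choose horizons $\tau\to\infty$ along which

$$\frac{\mathrm EN_i(\tau)}\tau\to f_i,\qquad \frac1\tau\int_0^\tau \mathrm E\,x(t)\,dt\to\bar x,\qquad z(f)\le\bar x\in\mathcal P. \tag{4}$$

In particular, $f\in\mathcal C$ and $f_i\le\lambda_i$. Age grows at unit rate, so $\int_0^\tau\Delta_i(t)\,dt\ge\Delta_i(\tau)^2/2$. Therefore $\mathrm E\Delta_i(\tau)=O(\sqrt\tau)$.

Now fix a source and drop its index. For $\theta\ge0$, let

$$U(y)=\int_0^y\big[\sigma+(\theta-s)^+\big]ds,\qquad \nu=U(\theta)=\theta\sigma+\theta^2/2.$$

Let $y_0(t)\le\Delta(t)$ be the age of the freshest update generated so far, with $y_0(0)=0$. Define

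$$V(t)=\min\{U(\Delta(t)),\ \nu+U(y_0(t))\}.$$

This process changes in three ways.

- Between events it grows at rate at least $U'(\Delta(t))$, because $U$ is concave.
- An arrival changes it to $\min\{U(\Delta(t)),\nu\}$. The decrease is at most $(U(\Delta(t))-\nu)^+=\sigma(\Delta(t)-\theta)^+$.
- A delivery leaves $V\ge U(y_0)$, so the decrease is at most $\nu$.

Since $\lambda\sigma=1$, the first two effects have combined drift at least

$$\sigma+(\theta-\Delta(t))^+-(\Delta(t)-\theta)^+=\sigma+\theta-\Delta(t). \tag{5}$$

If $\lambda=\infty$, then $y_0=0$ and the first effect alone gives this bound. We integrate, divide by $\tau$, and use $\mathrm EV(\tau)=O(\sqrt\tau)$ to obtain

$$\Delta\ge\sigma+\theta-f(\theta\sigma+\theta^2/2),\qquad \theta\ge0. \tag{6}$$

This forces $f>0$. The choice $\theta=1/f-\sigma$ gives $\Delta\ge\phi(f)\ge\sigma$. Thus $R_i(\Delta_i)\le f_i$ for every $i$, and the age vector lies in $\mathcal O$.

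For the latency bound, let $y_k(t)$ be the age of the freshest update that has completed stage $k$, or $t$ if there is none. Then $y_0\le y_1\le\dots\le y_h=\Delta(t)$. Stage $k$ completes at total rate at most $1/m_k$, and a completion lowers $y_k$ by at most $y_k-y_{k-1}$. Hence

$$\int_0^\tau \mathrm E[y_k-y_{k-1}]\,dt\ge m_k\big(\tau-\mathrm E\,y_k(\tau)\big).$$

Summing over $k$, dividing by $\tau$ and letting $\tau\to\infty$ gives $\Delta\ge H$. This proves Theorem 1.

## III. Stop-and-Wait Updating With Balanced Service

We first derive an inner bound that holds in every network.

**Theorem 5.** *Let $A$ be a nonnegative matrix with $\{x\ge0:Ax\le\mathbf 1\}\subseteq\mathcal P$. Suppose that $0<f_i\le\lambda_i$ for all $i$ and that $\rho_j=(Az(f))_j<1$ for every row $j$. Then there is a policy with*

$$\Delta_i\le\phi_i(f_i)+12d_i,\qquad d_i=\sum_k m_{ik}\sum_j\frac{A_{j,e(i,k)}}{1-\rho_j}. \tag{7}$$

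### A. The Policy

Each source keeps at most one update in the network. After a delivery, source $i$ waits for time $1/f_i-\sigma_i$ and then admits its next arrival. All other arrivals are discarded. Its idle time $Z_i$ has mean $1/f_i$ and variance $\sigma_i^2\le1/f_i^2$, so

$$\frac{\mathrm EZ_i^2}{2\,\mathrm EZ_i}=\phi_i(f_i),\qquad \|Z_i\|\le\sqrt2\,\mathrm EZ_i. \tag{8}$$

Let $s_i$ be the current stage of source $i$, with $s_i=0$ when it is idle. Take independent unit exponential variables $Y_j$, one for each row of $A$, and put

$$L_e=\sum_jA_{je}Y_j,\qquad \Lambda_s=\prod_{i:\,s_i>0}L_{e(i,s_i)},\qquad \Psi(s)=\mathrm E\Lambda_s .$$

Since $\mathcal P$ is bounded, no column of $A$ vanishes, and so $\Psi(s)>0$. In state $s$, a busy source $i$ receives the share $\Psi(s^{-i})/\Psi(s)$, where $s^{-i}$ is $s$ with $s_i$ set to zero. This is the store-and-forward allocation [14], [15].

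**Lemma 1.** *These shares are feasible. The system has a stationary law in which*

$$\pi(s)\propto w(s)\Psi(s),\qquad w(s)=\prod_{i:\,s_i>0}f_im_{i,s_i},$$

*and, given $s$, the elapsed idle times are independent with densities $f_i\,\mathrm P[Z_i>u]$.*

*Proof.* By the product rule, the link totals satisfy $(Ax)_j=\mathrm E[\partial\Lambda_s/\partial Y_j]/\Psi(s)$. Integration by parts gives

$$\mathrm E[\partial\Lambda_s/\partial Y_j]=\mathrm E\Lambda_s-\mathrm E\big[\Lambda_s|_{Y_j=0}\big]\le\Psi(s).$$

Thus $Ax\le\mathbf 1$.

For stationarity, it suffices to balance the motion of each source with the other sources held fixed. Suppose $s_i=0$, and let $s^k$ be $s$ with $s_i=k$. The completion rate of source $i$ in state $s^k$ is

$$r(s^k)=\frac{\Psi(s)}{m_{ik}\Psi(s^k)},\qquad\text{so}\qquad \pi(s^k)\,r(s^k)=f_i\pi(s). \tag{9}$$

Every stage therefore releases the same flux $f_i\pi(s)$. The idle density $\pi(s)f_i\,\mathrm P[Z_i>u]$ is preserved when this flux enters at $u=0$, and it passes the same total flux to stage 1. ∎

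The policy draws its initial state from this law and fills the occupied stages with dummy updates. The actual age is then at most that of a system that has been stationary since time $-\infty$. It remains to bound the stationary age.

### B. Age Analysis

Let $T$ be the system time of a typical source $i$ update. Age depends on the second moment of $T$. Updates can overtake one another, so the product form does not supply the law of $T$. The next lemma, proved in Appendix A, gives what we need.

**Lemma 2.** *$\mathrm ET\le d_i$ and $\mathrm ET^2\le8d_i\,\mathrm ET$.*

Consider a typical delivery, with system time $T'$. It resets the age to $T'$. The next delivery follows after time $Z+T$, where $Z$ is distributed as $Z_i$ and is independent of $T'$, and $T$ has the same law as $T'$. The Palm inversion formula gives the stationary mean age as

$$\frac{\mathrm E\big[T'(Z+T)+(Z+T)^2/2\big]}{\mathrm EZ+\mathrm ET}. \tag{10}$$

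By Lemma 2, (8) and Cauchy–Schwarz,

$$\mathrm E[T'Z]\le d_i\,\mathrm EZ,\qquad \mathrm E[ZT]\le4d_i\,\mathrm EZ,\qquad \mathrm E[T'T]+\tfrac12\mathrm ET^2\le12d_i\,\mathrm ET.$$

The numerator of (10) is thus at most $(\phi_i(f_i)+5d_i)\,\mathrm EZ+12d_i\,\mathrm ET$. This proves Theorem 5.

### C. Proof of Theorem 2

Let $f_i^*=R_i(a_i)$ and $z=z(f^*)\in\mathcal P$. From (1), $\phi_i(\gamma f_i^*)\le a_i/\gamma$ for $0<\gamma\le1$. Each constraint below bounds the total share of some set of links. For a link in that set, the constraint contributes the reciprocal of its slack to the inner sum in (7).

*(a)* Since $\mathbf 1/\chi\in\mathcal P$, the vector $x^*=(z+\epsilon\mathbf 1/\chi)/(1+\epsilon)$ lies in $\mathcal P$. Use the constraints $x_e\le x_e^*$ and the rates $f=f^*/(1+\epsilon)$. Each slack is at least $\epsilon/(2\chi)$, so $d_i\le2\chi H_i/\epsilon$, and Theorem 5 gives (3). In this case the allocation is ordinary processor sharing of the capacity $x_e^*$ at each link.

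*(b)* After adding private resources if necessary, the links are the edges of a multigraph on the resources. Write $x[v]$, $x[uv]$ and $x[W]$ for the total share on links at $v$, between $u$ and $v$, and inside a vertex set $W$. By Edmonds' theorem [22], $x\ge0$ lies in $\mathcal P$ if and only if

$$x[v]\le1\ \text{ for all }v,\qquad x[W]\le(|W|-1)/2\ \text{ for all }W\text{ of odd size}.$$

A link can lie in arbitrarily many odd sets, so this description is of no use in (7). With $\delta=\epsilon/4$, we use instead

$$x[v]\le1-\delta,\qquad x[uv]\le(1-2\delta)z[uv]+2\delta^2. \tag{11}$$

These constraints imply Edmonds' conditions. If $|W|\ge1/\delta$, then $x[W]\le(1-\delta)|W|/2\le(|W|-1)/2$. If $|W|<1/\delta$ is odd, then

$$x[W]\le(1-2\delta)\frac{|W|-1}2+2\delta^2\binom{|W|}2\le\frac{|W|-1}2 .$$

Take $f=(1-2\delta)f^*$. Each link lies in three constraints of (11), with slacks at least $\delta$, $\delta$ and $2\delta^2$. Hence

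$$d_i\le\Big(\frac2\delta+\frac1{2\delta^2}\Big)H_i\le\frac{16H_i}{\epsilon^2}.$$

Since $1/(1-2\delta)\le1+\epsilon$, Theorem 5 again gives (3). ∎

## IV. Networks of Rank Three

We build a network that, near full load, can serve essentially only one of $n$ large groups of sources at a time. The scheduler then cannot move service from a fresh source in one group to a stale source in another.

### A. The Network

There is a constant $\kappa>0$ such that, for every even $v\ge4$, some cubic graph on $v$ vertices has at least $\kappa|W|$ edges leaving each set $W$ of at most $v/2$ vertices. For large $v$ this follows from [23]. Any connected cubic graphs will do for the finitely many remaining values.

For $u\in\mathbb Z_3^n$ and $b\in\mathbb Z_3$, let $X_b(u)=\{\omega\in[n]:u_\omega=b\}$. Create a *test* resource $t_u$ for each $u$ and a *port* resource $o_{u,b}$ for each pair $(u,b)$.

A set $X\subseteq[n]$ equals $X_b(u)$ for exactly $3\cdot2^{n-|X|}$ pairs $(u,b)$. Let $G_X$ be a cubic graph as above with $6\cdot2^{n-|X|}$ edges. Assign two of its edges to each such pair, one with *terminal* $t_u$ and one with terminal $o_{u,b}$. Each half-edge of $G_X$ is a further resource. There are three kinds of links, and each link occupies three resources.

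- A *vertex link* occupies the three half-edges at a vertex of some $G_X$.
- An *edge link* occupies the two halves of an edge and its terminal.
- A *probe* is indexed by $\omega\in[n]$ and $y\in\mathbb Z_3^{[n]\setminus\{\omega\}}$. It occupies the ports $o_{y^{b+1},\,b}$ for $b\in\mathbb Z_3$, where $y^{b+1}$ extends $y$ by the value $b+1$ at $\omega$.

The $M=3^{n-1}$ probes with index $\omega$ form *group* $\omega$.

Let $S_\omega$ consist of group $\omega$, the edge links of all $G_X$ with $\omega\in X$, and the vertex links of all $G_X$ with $\omega\notin X$. It occupies every half-edge and every test exactly once. It occupies port $o_{u,b}$ by one edge link if $u_\omega=b$, by one probe if $u_\omega=b+1$, and not at all otherwise. Hence $S_\omega$ is an activation set.

For each $\omega$, place one on-demand source with unit mean work on each link of $S_\omega$. Throughput $1/n$ for every source induces the load vector $z$ that averages the indicators of $S_1,\dots,S_n$. Thus $(n/2,\dots,n/2)\in\mathcal O$.

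There are $13\cdot3^n$ half-edges and tests. For $x\in\mathcal P$, let $D(x)$ be their total unused capacity divided by $3^n$. The function $D$ is affine, and $D(z)=0$. Appendix B proves the following rigidity property.

**Lemma 3.** *There is an absolute constant $C$ such that, for every $x\in\mathcal P$, some probability vector $p$ on $[n]$ satisfies*

$$\sum_\omega\ \sum_{e\text{ in group }\omega}(x_e-p_\omega)^+\le CM\sqrt{D(x)}.$$

### B. Proof of Theorem 3

Suppose that all ages are at most $(1+c)n/2$, where $c\le0.1$. By Section II, every throughput in (4) is at least $1/((1+c)n)$. Hence $\bar x\ge z/(1+c)$ and $D(\bar x)\le13c$.

Each probe $e$ carries one source, with age $\Delta_e(t)$. Define

$$F_\omega(t)=\frac1M\sum_{e\text{ in group }\omega}\exp(-\Delta_e(t)/n),\qquad \Gamma(F)=F+\frac{F^2}2+\frac{F^3}3 .$$

On $[0,1]$ we have $\Gamma'\le3$, $\Gamma''\le3$ and $(1-F)\Gamma'(F)\le1$. Between deliveries, $\dot F_\omega=-F_\omega/n$. A delivery on probe $e$ occurs at rate at most $x_e(t)\le1$. It raises $\Gamma(F_\omega)$ by at most

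$$\Gamma'(F_\omega)\frac{1-\exp(-\Delta_e(t)/n)}M+\frac3{2M^2}.$$

In the first term we use $x_e\le p_\omega+(x_e-p_\omega)^+$, with $p$ from Lemma 3. The drift of $\sum_\omega\Gamma(F_\omega)$ is then at most

$$-\frac1n\sum_\omega\big(F_\omega+F_\omega^2+F_\omega^3\big)+1+3C\sqrt{D(x(t))}+\frac{3n}{2M}.$$

This sum of potentials is bounded, so its average drift tends to zero. The average probe age is at most $0.55n$. We take expectations, average over the horizons in (4), and apply Jensen's inequality to obtain

$$1.1<e^{-0.55}+e^{-1.1}+e^{-1.65}\le1+3C\sqrt{13c}+\frac{3n}{2M}.$$

This is false for small $c$ and large $n$. ∎

## V. Slotted Networks With General Interference

In this section each source has its own sequence of links, and one listed set of links is activated in each slot. An active link forwards the freshest update available to it at the start of the slot. The age after slot $t$ is the least $s$ such that the last $s$ slots activate the route's links in order, in distinct slots. If there is no such $s$, the age is $t$.

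### A. Randomized Scheduling

Take any policy with finite ages, and pass to horizons along which the frequencies of the sets converge. Let $x_e$ be the resulting frequency of link $e$. The rate of fresh deliveries for source $i$ is at most $x_e$ for each link on its route. A gap of $s$ slots between them contributes at least $s^2/2$ to the cumulative age. By Cauchy–Schwarz, $\Delta_i\ge1/(2x_e)$ for each such link.

Drawing the sets independently with the same frequencies gives average age $\sum_e1/x_e$, summed over the route [11, Theorem 1]. This is at most $2h\Delta_i$. The best frequencies solve a convex program, which proves the first claim of Theorem 4.

### B. Hardness

An instance of *$k$-ary label cover* is a regular $k$-uniform hypergraph on a vertex set $V$, with a map $\pi_{c,v}:\Sigma\to\Sigma'$ for each edge $c$ and each $v\in c$. A labeling $V\to\Sigma$ gives $k$ projected labels on each edge. For every fixed $k\ge2$ and $\delta>0$, there is a fixed $\Sigma'$ for which the following cases are NP-hard to distinguish ([19], as stated in [24, Section 3]).

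- **Yes:** some labeling makes all $k$ projected labels agree on every edge.
- **No:** under every labeling, at most a fraction $\delta$ of the edges have two equal projected labels.

Fix constants $k>h$ and $\ell$, and put $n=|V|^\ell$. The listed sets are indexed by triples $(\beta,w,\alpha)\in\mathbb Z_k\times V^\ell\times\Sigma^\ell$. A *pointed tuple through* $v$ is a pair $(w,j)\in V^\ell\times[\ell]$ with $w_j=v$. There is one $h$-hop source for each choice of

- an edge $c$ with an ordering $(v_\beta)_{\beta\in\mathbb Z_k}$ of its vertices;
- a pointed tuple $(w^{m\beta},j^{m\beta})$ through $v_\beta$, for every $m\in[h]$ and $\beta\in\mathbb Z_k$;
- a map $\xi:\Sigma'\to\mathbb Z_k$.

Hop $m$ of this source belongs to the set $(\beta,w,\alpha)$ exactly when

$$w=w^{m\beta}\qquad\text{and}\qquad \xi\big(\pi_{c,v_\beta}(\alpha_{j^{m\beta}})\big)=\beta-m. \tag{12}$$

The construction has polynomial size.

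In the Yes case, cycle through the phases $\beta\in\mathbb Z_k$. In phase $\beta$, use each $w$ once, with $\alpha$ given by the satisfying labeling. If $b$ is the common projected label on $c$, then hop $m$ is activated in phase $\xi(b)+m$. Every source therefore has one delivery every $kn$ slots, with age at most $hn$ at delivery. All average ages are at most $(1/2+h/k)kn$.

The No case is handled in Appendix C.

**Lemma 4.** *For each $k$ there are constants $\ell$ and $\delta$ such that the following holds in the No case. After any sequence of at least $hk^2n$ slots, the age averaged over sources is at least $(h-o(1))kn$, where $o(1)\to0$ as $k\to\infty$.*

The ratio between the two cases tends to $2h$ as $k$ grows. This proves Theorem 4.

## VI. Performance Evaluation

### A. One Memoryless Server

For the rate $\mu$ server of [1], we have $\chi=1$ and $H_i=1/\mu$. The region (2) becomes

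$$\Delta_i\ge\frac1{\lambda_i},\qquad \sum_{i=1}^N\frac1{\Delta_i+\sqrt{\Delta_i^2-\lambda_i^{-2}}}\le\mu .$$

Let $\lambda_i=\rho\mu/N$ with $\rho$ fixed. By Theorem 1, convexity, and Theorem 2(a) with $\epsilon=N^{-1/2}$, the minimum age per source over all policies is $\gamma(\rho)N/\mu+O(\sqrt N/\mu)$, where

$$\gamma(\rho)=\begin{cases}1/\rho,&\rho\le1,\\ (1+\rho^{-2})/2,&\rho\ge1.\end{cases}$$

For last-come first-served service, the corresponding coefficients in [1] are $1+1/\rho$ with preemption in service and $1+1/(\rho(1+\rho))$ with preemption only in waiting. At $\rho=2$ these equal $3/2$ and $7/6$, while the optimum is $5/8$. The loss from preemption in service peaks at the factor $1+\sqrt2$, when $\rho=1+\sqrt2$.

### B. Multiple Source Resource Allocation

For positive weights $w_i$, let $J^*$ be the infimum of $\sum_iw_i\Delta_i$ over all policies. Let $J_0$ be the value of the convex program

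$$\min\Big\{\sum_iw_i\phi_i(f_i):\ f\in\mathcal C,\ 0<f_i\le\lambda_i\Big\},$$

and suppose that $\zeta=\sum_iw_iH_i/J_0\le1$. Theorems 1 and 2(b), with $\epsilon=\zeta^{1/3}$, give

$$J_0\le J^*\le(1+193\,\zeta^{1/3})\,J_0$$

in every rank 2 network.

The trunking gain observed in [1] also grows with route length. Suppose each stage of an on-demand source is permanently limited to its own share $f_im_{ik}$. Theorem 1, applied to this private path, gives age at least $h_i/f_i$. With sharing, Theorem 2 gives $(1+\epsilon)/(2f_i)+KH_i$. As $f_iH_i\to0$, sharing reduces the age by a factor of at least $(2-o(1))h_i$.

## VII. Conclusion

In networks of rank 2, and in networks whose links split into boundedly many activation sets, the age region over all causal policies is given to first order by the throughput region and the rate function (1). The region is approached by sources that wait, send one fresh update, and wait again. At rank 3, the throughput bound can be off by a constant factor however large the ages are. Under arbitrary slotted interference, the ratio $2h$ of randomized scheduling is the best possible in polynomial time unless P = NP.

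Theorem 2 assumes fixed routes, continuous time sharing and immediate acknowledgments. The allocation in part (b) is centralized, and we make no claim about the cost of computing it. When latency is comparable to age, we determine the region only up to a constant factor. The best dependence of $K$ on $\epsilon$ is not settled here.

## Appendix A: Proof of Lemma 2

Fix source $i$. For each source $l$, put

$$b_{lj}=\sum_km_{lk}A_{j,e(l,k)},\qquad B_l=\sum_jb_{lj}Y_j .$$

Then $\sum_lf_lb_{lj}=\rho_j$ and $d_i=\sum_jb_{ij}/(1-\rho_j)$. Sums over $s$ below range over states with $s_i=0$. Expanding the product shows that $\sum_sw(s)\Lambda_s=\prod_{l\ne i}(1+f_lB_l)$.

Let $Q$ be the law on the nonnegative orthant with density $q\propto e^{-\sum_jY_j}\prod_{l\ne i}(1+f_lB_l)$. For nonnegative $g$,

$$\mathrm E_Q\,g(Y)=\frac{\sum_sw(s)\,\mathrm E[\Lambda_s\,g(Y)]}{\sum_sw(s)\Psi(s)}. \tag{13}$$

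We have $-\partial_j\log q=1-\sum_{l\ne i}f_lb_{lj}/(1+f_lB_l)\ge1-\rho_j$. Integration by parts against $Y_j$ and $Y_j^2$ gives

$$\mathrm E_QY_j\le\frac1{1-\rho_j},\qquad \mathrm E_QY_j^2\le\frac{2\,\mathrm E_QY_j}{1-\rho_j}. \tag{14}$$

By (9), source $i$ has throughput $\eta=f_i\sum_s\pi(s)$. Let $T_k$ be the time a typical update spends in stage $k$, and write $L=L_{e(i,k)}$. Little's law and (13) give

$$\mathrm ET_k=\frac1\eta\sum_s\pi(s^k)=m_{ik}\,\mathrm E_QL.$$

Therefore

$$\mathrm ET=\sum_jb_{ij}\,\mathrm E_QY_j\le d_i. \tag{15}$$

Let $r_t$ be the update's completion rate $t$ time units after it enters stage $k$. It takes finitely many positive values, so $T_k$ has finite moments. Since $r_t$ is the intensity of completion, $\mathrm ET_k^2=\mathrm E\int_0^{T_k}t^2r_t\,dt$. Cauchy–Schwarz now yields

$$\mathrm ET_k^2=2\,\mathrm E\int_0^{T_k}t\,dt\le2\,\|T_k\|\Big(\mathrm E\int_0^{T_k}\frac{dt}{r_t}\Big)^{1/2}.$$

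The last expectation is a stationary average. By Palm inversion and (9),

$$\mathrm E\int_0^{T_k}\frac{dt}{r_t}=\frac1\eta\sum_s\frac{\pi(s^k)}{r(s^k)}=m_{ik}^2\,\frac{\sum_sw(s)\Psi(s^k)^2/\Psi(s)}{\sum_sw(s)\Psi(s)}\le m_{ik}^2\,\mathrm E_QL^2 .$$

The inequality uses (13) and $\Psi(s^k)^2=(\mathrm E[\Lambda_sL])^2\le\Psi(s)\,\mathrm E[\Lambda_sL^2]$.

Thus $\|T_k\|\le2m_{ik}(\mathrm E_QL^2)^{1/2}$. Minkowski's inequality, (14), Cauchy–Schwarz and (15) give

$$\|T\|\le2\sum_jb_{ij}\big(\mathrm E_QY_j^2\big)^{1/2}\le2\sum_jb_{ij}\Big(\frac{2\,\mathrm E_QY_j}{1-\rho_j}\Big)^{1/2}\le\sqrt{8d_i\,\mathrm ET}.\qquad∎$$

## Appendix B: Proof of Lemma 3

All implied constants are absolute. We first show that each activation set $S$ has an index $\omega(S)$ such that only $O(M\sqrt D)$ of its probes lie outside group $\omega(S)$. Here $D$ is evaluated at the indicator of $S$. We may assume that $D$ is below a small constant, since otherwise the claim follows from the number of ports.

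*Reading a bit from each graph.* In $G_X$, let $W$ be the set of vertices whose vertex links are in $S$. Put $g(X)=1$ if $W$ contains at most half the vertices, and $g(X)=0$ otherwise. Call an edge *deficient* if one of its halves is unoccupied. Call it *wrong* if the indicator that its edge link is in $S$ differs from $g(X)$.

An edge that is not deficient either has an active edge link and both ends outside $W$, or has an inactive edge link and both ends in $W$. So every edge leaving $W$ is deficient. Every wrong edge is deficient or lies inside the smaller side of this cut, taken to be $W$ in a tie. By expansion, the number of wrong edges is at most $1+3/(2\kappa)$ times the number of deficient edges. Over all graphs there are $O(3^nD)$ wrong edges.

If $t_u$ is occupied and none of its three edges is wrong, then $\sum_bg(X_b(u))=1$. Hence, for uniform $u$,

$$\mathrm P\Big[\sum_bg(X_b(u))\ne1\Big]=O(D). \tag{16}$$

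*The bits follow one coordinate.* Let $X$ contain each element independently with probability $1/3$, as each $X_b(u)$ does. Put

$$\psi_\omega=\frac{3\cdot1\{\omega\in X\}-1}{\sqrt2},\qquad G=\frac{3g(X)-1}{\sqrt2}.$$

The first four moments of $\psi_\omega$ are $0$, $1$, $1/\sqrt2$ and $3/2$. The products $\prod_{\omega\in J}\psi_\omega$ form an orthonormal basis. Let $\hat G(J)$ be the coefficients of $G$, and let $G_1=\sum_\omega c_\omega\psi_\omega$ be its degree-one part.

For $b\ne b'$, we have $\mathrm E[\psi_\omega(X_b)\psi_\omega(X_{b'})]=-1/2$. Therefore

$$\mathrm E\Big(\sum_bG(X_b)\Big)^2=3\sum_J\hat G(J)^2\Big(1+2\big(-\tfrac12\big)^{|J|}\Big)\ge\frac94\|G-G_1\|^2 .$$

The left side is $O(D)$ by (16). So $\|G-G_1\|$ and $|\mathrm EG|$ are $O(\sqrt D)$.

Both values of $G$ satisfy $G^2=1+G/\sqrt2$. It follows that $\mathrm EG^2=1+O(\sqrt D)$ and $\mathrm EG^3=1/\sqrt2+O(\sqrt D)$. Also $\mathrm EG_1^4\le3(\sum_\omega c_\omega^2)^2\le12$, so

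$$|\mathrm EG^3-\mathrm EG_1^3|\le\|G-G_1\|\,\|G^2+GG_1+G_1^2\|=O(\sqrt D).$$

Since $\mathrm EG_1^3=\sum_\omega c_\omega^3/\sqrt2$, both $\sum c_\omega^2$ and $\sum c_\omega^3$ equal $1+O(\sqrt D)$. Some $\omega=\omega(S)$ therefore has $c_\omega\ge1-O(\sqrt D)$. Then $\|G-\psi_\omega\|^2=O(\sqrt D)$, that is,

$$\mathrm P\big[g(X)\ne1\{\omega\in X\}\big]=O(\sqrt D). \tag{17}$$

*Counting probes.* Let $(\omega',y)$ be a probe in $S$ with $\omega'\ne\omega$. Put $b=y_\omega$ and $u=y^{b+1}$. The probe occupies $o_{u,b}$, so the edge link with this terminal is inactive. However, $\omega\in X_b(u)$. Either that edge is wrong, or $X_b(u)$ is exceptional in (17). There are $O(3^n\sqrt D)$ such ports, and distinct probes in $S$ occupy distinct ports. This proves the claim for $S$.

Finally, write $x\in\mathcal P$ as the mean indicator of a random activation set $S$, and let $p_\omega=\mathrm P[\omega(S)=\omega]$. For $e$ in group $\omega$, we have $(x_e-p_\omega)^+\le\mathrm P[e\in S,\ \omega(S)\ne\omega]$. Summing over probes and using concavity of the square root proves the lemma. ∎

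## Appendix C: Proof of Lemma 4

Fix the sequence of sets and choose a source uniformly. Its age is found by scanning the slots backward, searching first for hop $h$, then for hop $h-1$, and so on. We end each search after at most $k^2n$ slots, which can only reduce the total. Only a window of $hk^2n$ slots then matters.

Call a slot with set $(\beta,w,\alpha)$ *relevant* to hop $m$ if $w=w^{m\beta}$. Such a slot *reads* the entry of $\xi$ that appears in (12). A *collision* occurs if two relevant slots in the window, with different values of $\beta$, read the same entry. This event does not depend on $\xi$. By regularity, each $w^{m\beta}$ is uniform on $V^\ell$. Below, $c$ denotes the edge together with its ordering.

*Collisions are rare.* Let $\mathcal L(\beta,w)$ be the set of tuples $\alpha$ used with $(\beta,w)$ in the window. Then $\sum_{m,\beta}\mathrm E|\mathcal L(\beta,w^{m\beta})|\le h^2k^2$. For any $B\ge1$, all these lists have size at most $B$ except with probability $h^2k^2/B$.

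Fix $(m,\beta)$ and $(m',\beta')$ with $\beta\ne\beta'$. Label each vertex $v$ independently as follows. Choose $\beta$ or $\beta'$ by a fair coin, draw a uniform pointed tuple $(w,j)$ through $v$, draw a uniform $\alpha$ from the corresponding list, and use the label $\alpha_j$. If the list is empty, use any label.

The probability that $v_\beta$ and $v_{\beta'}$ receive equal projected labels is at most $\delta$. It is also at least $1/(4B^2)$ times the probability that the two fixed pairs produce a collision with both lists of size at most $B$. Hence

$$\mathrm P[\text{collision}]\le h^2k^2\big(1/B+4B^2\delta\big). \tag{18}$$

*Without collisions, successes are dominated by coin flips.* Condition on $c$ and the pointed tuples, and assume there is no collision. Each entry of $\xi$ is read under only one $\beta$, so it is compared only with the $h$ values $\beta-m$. If it has already matched in an earlier search, it cannot match in the present one. Otherwise, given the scan so far, it is uniform on at least $k-h$ values.

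Each relevant slot therefore ends the current search with conditional probability at most $p=1/(k-h)$. By sequential coupling, the scan lasts at least as long as an *ideal scan*, in which each pair of a hop and a slot relevant to it succeeds independently with probability $p$. We now analyze the ideal scan without conditioning on the absence of collisions.

*Each ideal search is long.* For an interval $I$ of slots, let $N_I(\beta,w)$ count those that use $(\beta,w)$. Given $c$, the probability that hop $m$ has no success in $I$ is

$$\Phi_I(c)=\prod_\beta\mathrm E\big[(1-p)^{N_I(\beta,w^{m\beta})}\,\big|\,v_\beta\big].$$

Consider any $g:V^\ell\to[0,1]$, and put $g_j(v)=\mathrm E[g(w)\mid w_j=v]$ for uniform $w$. Independence of the coordinates gives $\sum_j\operatorname{Var}g_j\le\operatorname{Var}g\le1$. The mean of $g$ over pointed tuples through $v$ is $\ell^{-1}\sum_jg_j(v)$, whose variance over $v$ is therefore at most $1/\ell$.

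Applying this to each factor shows that $\Phi_I(c)$ differs by at most $k/\sqrt\ell$ in mean absolute value from

$$\prod_\beta\mathrm E\big[(1-p)^{N_I(\beta,w^{m\beta})}\big]\ge(1-p)^{|I|/n},$$

where we used Jensen's inequality.

Split the window into $hk^2$ blocks of $n$ slots. By Markov's inequality, outside a set of $c$ of probability at most $h^2k^7/\sqrt\ell$, every interval made of whole blocks satisfies

$$\Phi_I(c)\ge(1-p)^{|I|/n}-k^{-2}. \tag{19}$$

Given $c$, the start of the ideal search for hop $m$ is independent of that hop's tuples and coins. Its first $qn$ slots lie within at most $q+1$ consecutive blocks. When (19) holds, its expected length is thus at least

$$n\sum_{q=1}^{k^2}\big[(1-p)^{q+1}-k^{-2}\big]=(1-o(1))\,kn .$$

Choose $B$ and $\ell$ large, and then $\delta$ small, so that (18) and $h^2k^7/\sqrt\ell$ sum to at most $k^{-2}$. A scan lasts at most $hk^2n$ slots, so the exceptional events cost at most $hn$ in expectation. Summing over the $h$ searches gives mean age at least $(h-o(1))kn$. ∎
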